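\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem*{mprob}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Mean convex fractional translators]{Convexity of mean convex translators for the fractional mean curvature flow in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study translating solitons of the fractional mean curvature flow in the plane, that is, open sets $E\subset\R^2$ satisfying
$$H_E=\nu\cdot e\quad\text{on }\partial E,$$
where $H_E$ is the fractional curvature of order $s\in(0,1)$, $\nu$ is the inner normal and $e=(0,1)$. We assume only that $H_E\geq0$ and that $E$ has finitely many components.

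We first show that $E$ is close to its convex hull at infinity. Next, by sliding a contracted copy of the hull inside $E$, we prove that $E$ is convex. As a consequence we obtain a Bernstein theorem: with no assumption of convexity, symmetry or growth, there is exactly one entire translating graph up to translations.

For the classical flow, convexity of mean convex translators is immediate for curves, and is a theorem of Spruck and Xiao for surfaces. For the fractional flow it is a global question already for curves, and it fails if infinitely many components are allowed.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Fractional mean curvature flow, translating solitons, convexity, Bernstein problem, sliding method.

{\bf 2020 MSC} Primary: 53E10, 35R11; Secondary: 35B08, 35B50.}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{T}
H_E(X)=\nu(X)\cdot e,\qquad X\in\partial E.
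\end{equation}
Here $E\subset\R^2$ is an open set of class $C^2$, different from $\emptyset$ and $\R^2$, $\nu$ is its inner unit normal, $e=(0,1)$, and
$$H_E(X)=\frac12\,P.V.\int_{\R^2}\frac{\chi_{\R^2\setminus E}(Y)-\chi_E(Y)}{|X-Y|^{2+s}}\,dY,\qquad 0<s<1,$$
is the fractional curvature. Equation \eqref{T} says that the sets $E+te$ move with inner normal velocity equal to their fractional curvature. A solution is called a \emph{translator}, and it is \emph{mean convex} if $H_E\geq0$.

If $E$ is the epigraph of a function $u\in C^2(\R)$, then \eqref{T} becomes
\begin{equation}\label{G}
\Hs u(x):=P.V.\int_{\R}G\Big(\frac{u(y)-u(x)}{|y-x|}\Big)\frac{dy}{|y-x|^{1+s}}=\frac1{\sqrt{1+u'(x)^2}},
\end{equation}
with $G(t)=\int_0^t(1+\tau^2)^{-(2+s)/2}d\tau$. Since $G$ is bounded, no growth condition on $u$ is needed. Such an epigraph is connected and mean convex.

The fractional curvature appears in the work of Caffarelli, Roquejoffre and Savin \cite{CRS}, and the flow in that of Caffarelli and Souganidis \cite{CS} and Imbert \cite{I}. Smooth solutions were studied by S\'aez and Valdinoci \cite{SV}. Chambolle, Novaga and Ruffini \cite{CNR} proved that convexity is preserved, while Cinti, Sinestrari and Valdinoci \cite{CSV} showed that a non-convex plane curve may pinch. The published work closest to ours is that of Cesaroni and Novaga \cite{CN}, who classified the self-similar expanders and shrinkers among entire Lipschitz graphs. As we shall see, solutions of \eqref{G} are never globally Lipschitz.

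For the classical mean curvature flow, Wang \cite{W} proved that the bowl is the only entire convex translator in $\R^3$, and asked whether the convexity assumption can be dropped. Spruck and Xiao \cite{SX} settled this by proving that complete mean convex translators in $\R^3$ are convex. This led to the classification of translating graphs by Hoffman, Ilmanen, Mart\'in and White \cite{HIMW}. Over $\R^N$ with $N\geq8$, D\'avila, del Pino and Wei \cite{DPW} found entire translating graphs that are not convex. We consider the fractional counterpart of this question.

\begin{mprob}
Is a mean convex translator of the fractional flow convex? In particular, what are the entire solutions of \eqref{G}?
\end{mprob}

For classical curves there is nothing to prove, because mean convexity is convexity. In contrast, $H_E\geq0$ gives no sign to the curvature of $\partial E$, and \eqref{G} is not an ordinary differential equation. We solve the problem in the plane for every $s\in(0,1)$.

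We write points as $X=(x,z)$, and call $S_z=\{x\mid(x,z)\in S\}$ the \emph{slice} of a set $S$ at height $z$. Put
$$\beta=\frac1{1+s},\qquad \theta=\min\Big\{\frac12,\frac{2s}3\Big\},\qquad \kappa=\frac1s\int_\R\frac{dt}{(1+t^2)^{(2+s)/2}}.$$
Note that $1-\beta=s\beta$ and $s/2<\theta<s$. We begin with the shape of a translator at infinity.

\begin{mthm}\label{thm1}
Let $E$ be a mean convex translator with finitely many components, and suppose that it is not a vertical half-plane. Then $E$ is bounded from below, and the slices of its convex hull are bounded intervals $(-A_-(z),A_+(z))$. As $z\to+\infty$,
\begin{equation}\label{a1}
A_\pm'(z)=c_*z^{\beta-1}\big(1+O(z^{-\beta\theta})\big),\qquad c_*=\tfrac\beta2\big(2\kappa(1+s)\big)^\beta,
\end{equation}
and
\begin{equation}\label{a2}
E_z\supset\big(-A_-(z)+\delta(z),\,A_+(z)-\delta(z)\big),\qquad \delta(z)=o\big(z^{(1-s)\beta}\big).
\end{equation}
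\end{mthm}

From this we derive our main result.

\begin{mthm}\label{thm2}
A mean convex translator with finitely many components is convex. More precisely, it is either a vertical half-plane or the epigraph of a strictly convex function $u\in C^2(\R)$ with
\begin{equation}\label{a3}
u'(x)=c_1|x|^s\sgn x+O(|x|^{s-\theta})\quad\text{as }|x|\to\infty,\qquad c_1=2^s/\kappa.
\end{equation}
\end{mthm}

\begin{mrem}
The hypothesis on the components cannot be removed. By symmetry, the set $\bigcup_{k\in\mathbb Z}(2k,2k+1)\times\R$ satisfies $H_E=\nu\cdot e=0$. The proof uses the hypothesis only to find one component that is not contained in a vertical strip.
\end{mrem}

Theorem \ref{thm2} reduces the second question in the Problem to convex solutions. We treat these too, so as to have a complete classification.

\begin{mthm}\label{thm3}
Up to horizontal and vertical translations, equation \eqref{G} has exactly one solution $u\in C^2(\R)$. Its graph is strictly convex and has a vertical axis of symmetry. The translates of its epigraph and the vertical half-planes are the only mean convex translators with finitely many components.
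\end{mthm}

\begin{mrem}
Our arguments are two-dimensional. We do not know whether entire translating graphs of the fractional flow in $\R^3$ are convex.
\end{mrem}

Let us compare our approach with the classical one. The proof in \cite{SX} applies the maximum principle to a ratio of curvatures, using Simons' identity. We have no such tool, and we work instead with the convex hull $K$ of $E$. In the spirit of Alvarez, Lasry and Lions \cite{ALL}, $K$ is a supersolution of \eqref{T}. One would like to slide it down inside $E$, as in the method of Berestycki and Nirenberg \cite{BN}.

The first difficulty is that the contact may take place at infinity. We therefore slide $(1-\ep)K$, and estimate the singular integral at the resulting approximate contact point. Estimates at approximate maximum points were used for the fractional $p$-Laplacian by Liu and Chen \cite{LC}.

The second difficulty is that contracting $K$ increases its curvature. This error has the wrong sign, and we need two different gains to overcome it. The approximate contact point corresponds to a point on a segment of $\partial K$. Near an end of the segment, the gain comes from the layer between $K$ and its contracted copy. Far from both ends, it comes from the opposite side of $K$, which recedes as one moves up the segment. The bound \eqref{a2} is what makes these two cases cover everything.

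Section 2 contains the proof of Theorem \ref{thm1}, Section 3 that of Theorem \ref{thm2}, and Section 4 that of Theorem \ref{thm3}. Three elementary lemmas on $H_E$ are collected in the Appendix.

The letters $c$ and $C$ stand for positive constants which may depend on $s$ and on the solutions under study, and $f\asymp g$ means $cg\leq f\leq Cg$. For $X=(x_0,z_0)$ we write
\begin{equation}\label{M}
\M_X(S):=\int_S\frac{dY}{|X-Y|^{2+s}}\leq\int_\R\frac{|S_z|}{|z-z_0|^{2+s}}\,dz.
\end{equation}
If $S$ is a half-plane at distance $d$ from $X$, then $\M_X(S)=\kappa d^{-s}$. If a convex set $F$ has a unique supporting half-plane $\Pi\supset F$ at $X\in\partial F$, we put $H_F(X)=\M_X(\Pi\setminus F)\in[0,\infty]$. By Lemma \ref{touch}, this agrees with the definition above for sets of class $C^2$. A disc of radius $\rho$ has fractional curvature $c_0\rho^{-s}$, with $c_0=c_0(s)$.

\section{The proof of Theorem \ref{thm1}}

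In this section $E$ is a mean convex translator. The inequality $\nu\cdot e\geq0$ means that $\partial_z\chi_E\geq0$, so
\begin{equation}\label{up}
E+te\subset E\qquad\text{for all }t\geq0.
\end{equation}
We need two lemmas. The first says that a long interval in a slice shrinks slowly as the height decreases.

\begin{lem}\label{slow}
There are constants $l_0$ and $C$, depending only on $s$, such that if $E_h\supset(p,q)$ and $l=q-p\geq l_0$, then $E_{h-1}\supset(p+Cl^{-s},q-Cl^{-s})$.
\end{lem}

\begin{proof}
We may assume $h=0$ and $(p,q)=(-l/2,l/2)$. Let $L$ be a large constant, let $\mu=Ll^{-s}$, and take $l_0$ so large that $\mu\leq1$ and $1+L\leq l/4$. Let $V$ be the union of all open discs of radius $l/8$ contained in the wedge $\{|x|<l/2+\mu(z-L)\}$, and put
$$F=V\cap\{|x|<l/2\}.$$
The set $F$ is convex, and $F_{-1}=\{|x|<l/2-\mu(1+L)\}$. So it suffices to prove $F\subset E$.

Let $X\in\partial F$ have height at most $0$. Then $X\in\partial V$, and $V$ has an interior tangent disc of radius $l/8$ at $X$. By \eqref{M}, for $L$ large,
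\begin{equation}\label{super}
H_F(X)\leq c_0(l/8)^{-s}+\int_L^\infty\frac{2\mu(z-L)}{z^{2+s}}\,dz\leq C\mu L^{-s}<\frac{\mu}{\sqrt{1+\mu^2}}\leq\nu_F(X)\cdot e.
\end{equation}

By \eqref{up}, $E$ contains $(-l/2,l/2)\times[0,\infty)$, so $F+\tau e\subset E$ for large $\tau$. Take the smallest such $\tau\geq0$. If $\tau>0$, then by compactness the boundaries of $F+\tau e$ and $E$ meet at a point of height at most $0$. There Lemma \ref{touch} and \eqref{super} give $H_E<\nu\cdot e$, contrary to \eqref{T}. Hence $\tau=0$.
\end{proof}

\begin{lem}\label{strip}
Suppose that $E\subset\{|x|<R(1+z_+^\beta)\}$ for some $R$. Then $E$ is bounded from below, and it is not contained in a vertical strip.
\end{lem}

\begin{proof}
Suppose that one of the two conclusions fails. For $\ep\in(0,1)$ and $z_*<0$, the function
$$x-\ep\sqrt{1+(z-z_*)^2}$$
attains its maximum over $\overline E$ at a point $X=(x_0,z_0)\in\partial E$. We claim that, with $R$ independent of $\ep$, we can arrange
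\begin{equation}\label{narrow}
E_z\subset(-R,R)\qquad\text{for }z\leq z_0+1.
\end{equation}
If $E$ lies in a vertical strip, we just enlarge $R$. If $E$ is unbounded from below, the maximum is at least $-R-1$, while the supremum over $\overline E\cap\{z\geq-1\}$ tends to $-\infty$ as $z_*\to-\infty$. So $z_0<-1$ for a suitable $z_*$, and \eqref{narrow} holds.

Let $\Pi$ be the tangent half-plane of $E$ at $X$. We have $\nu\cdot e\leq\ep$, and the slice of $E\setminus\Pi$ at height $z_0+t$ has measure at most $\ep\min\{t^2,2|t|\}$. By \eqref{narrow}, $\Pi\setminus E$ contains the square $(-R-2,-R-1)\times(z_0,z_0+1)$. Lemma \ref{touch} gives
$$\ep\geq H_E(X)\geq(2R+3)^{-2-s}-C\ep,$$
which is false for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The proof has six steps. In Steps 1 and 2 we show that high slices of $E$ are almost intervals. Step 3 gives rough estimates for the convex hull. Steps 4 and 5 give sharp bounds for the speed of the endpoints, and Step 6 combines them.

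\medskip
\emph{Step 1. The main interval.} By Lemma \ref{strip}, $E$ is not contained in a vertical strip. Hence some component of $E$ projects onto an unbounded open interval $J$ of the $x$-axis, and we may assume $0\in J$. By \eqref{up}, every compact subset of $J$ lies in $E_h$ for large $h$.

Let $I_h=(-a_-(h),a_+(h))$ be the component of $E_h$ containing $0$, with $a_\pm(h)=0$ if $0\notin E_h$. The functions $a_\pm$ are nondecreasing and lower semicontinuous, and
$$w(h):=a_+(h)+a_-(h)\to\infty\qquad\text{as }h\to\infty.$$

Suppose that $w(h)=\infty$ for some $h$. Applying Lemma \ref{slow} repeatedly to long subintervals, we get $I_h\times\R\subset E$. Since $E\neq\R^2$, the set $\Pi=I_h\times\R$ is a half-plane, and it touches $\partial E$ at a point $X$ of height $h$. Then $0\leq H_E(X)=-\M_X(E\setminus\Pi)$. This gives $E=\Pi$, which was excluded.

So $w$ is finite. For large $h$ the interval obtained from $I_h$ by Lemma \ref{slow} contains $0$, and therefore
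\begin{equation}\label{unit}
0\leq a_\pm(h)-a_\pm(h-1)\leq Cw(h)^{-s}.
\end{equation}
It follows that $w(h)^{1+s}-w(h-1)^{1+s}\leq C$, so $w(h)\leq Ch^\beta$ for large $h$. From now on we argue on the right side and write $a=a_+$. The left side is symmetric.

\medskip
\emph{Step 2.} We show that for all large $h$,
\begin{equation}\label{three}
(x,h)\in\overline E\quad\Longrightarrow\quad -a_-(h)-3<x<a(h)+3.
\end{equation}

Fix $\rho\geq1$. By \eqref{unit}, for large $h$ we have $a(h-\rho)\geq a(h)-1/\rho$ and $w(h-\rho)>2\rho+1$. Then the open disc of radius $\rho$ centered at $(a(h)-\rho-1/\rho,h)$ lies in $E$. Move it to the right until it first touches $\partial E$, at a point $X$, and call the resulting disc $B$. Since $(a(h),h)\notin E$, we have $B\subset\{x<a(h)\}$. The abscissa of $X$ is at least $a(h-\rho)\geq a(h)-1/\rho$, so $X$ is within distance $2$ of $(a(h),h)$.

Lemma \ref{touch} and $H_E\geq0$ give $\M_X(E\setminus B)\leq c_0\rho^{-s}$. As $\rho$ is arbitrary, for every fixed $R$,
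\begin{equation}\label{empty}
\big|E\cap\big((a(h),a(h)+R)\times(h-R,h+R)\big)\big|\to0\qquad\text{as }h\to\infty.
\end{equation}

If $a$ is bounded, \eqref{up} and \eqref{empty} imply $\overline E\subset\{x\leq\sup a\}$, and the upper bound in \eqref{three} follows. Let $a$ be unbounded. By \eqref{empty} and Lemma \ref{density}, for all large $h$ we have $(x,h)\notin\overline E$ whenever $a(h)+3\leq x\leq a(h)+4$. Given any $x\geq a(h)+3$, by \eqref{unit} there is $h'\geq h$ with $a(h')+3\leq x\leq a(h')+4$. Then $(x,h')\notin\overline E$, and so $(x,h)\notin\overline E$ by \eqref{up}. This proves \eqref{three}.

In particular Lemma \ref{strip} applies, and $E$ is bounded from below.

\medskip
\emph{Step 3. The convex hull.} Let $K$ be the convex hull of $E$, and write $A=A_+$. By Steps 1 and 2, $K$ is bounded from below and $A_\pm(z)\leq Cz^\beta$ for large $z$. Thus every ray in $\overline K$ points vertically upwards.

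We call the points of $\partial K\cap\partial E$ \emph{contact points}. All extreme points of $\overline K$ are contact points. At a contact point $Y$ the supporting half-plane $\Pi$ is unique, and $\nu\cdot e=\M_Y(\Pi\setminus E)>0$. So $\partial K$ contains no ray. Consequently $\partial K$ is of class $C^1$, it has no vertical tangent, and each of its points lies on a segment $[Y_1,Y_2]\subset\partial K$, possibly reduced to a point, whose ends are contact points.

On such a segment $m=\nu_K\cdot e$ is constant. By Lemmas \ref{touch} and \ref{segment},
\begin{equation}\label{hull}
m-H_K(Y_i)=\M_{Y_i}(K\setminus E),\qquad m-H_K\ \text{ is concave on }[Y_1,Y_2].
\end{equation}
In particular, $H_K\leq\nu_K\cdot e$ on all of $\partial K$.

The function $A$ is concave, so $0<A'(z)\leq Cz^{\beta-1}$ for large $z$. Put $l=A_+(z)+A_-(z)$. The square $(-A_-(z)-l,-A_-(z))\times(z-l,z)$ lies outside $K$ and, as $A'(z)\leq1$, inside the supporting half-plane at $(A(z),z)$. Hence
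$$A'(z)\geq\nu_K\cdot e\geq H_K\geq cl^{-s}\geq cz^{\beta-1}.$$
Thus $A'(z)\asymp z^{\beta-1}$ and $A(z)\asymp z^\beta$. Since $A'$ is constant on a segment, the two ends of a high segment have comparable heights.

We say that $h$ is a \emph{contact height} if $(A(h),h)$ is a contact point. By \eqref{three},
\begin{equation}\label{cont}
a(h)\leq A(h)\leq a(h)+3\qquad\text{at large contact heights}.
\end{equation}
As $a$ is monotone, we conclude that $a(h)\asymp h^\beta$ for all large $h$, and likewise for $a_-$.

In what follows we write $r=h^\beta$, so that $h=r^{1+s}$ and $h^{\beta-1}=r^{-s}$. For large $h$,
\begin{equation}\label{lip}
|a_\pm(z)-a_\pm(h)|\leq Cr^{-s}(1+|z-h|)\qquad\text{for all }z\in\R.
\end{equation}
Indeed, this follows from \eqref{unit} if $z\geq h/2$, and from $a_\pm(h)\leq Cr$ if $z<h/2$.

\medskip
\emph{Step 4.} We show that at large contact heights,
\begin{equation}\label{lower}
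A'(h)\geq\kappa w(h)^{-s}-Cr^{-2s}.
\end{equation}
Let $\Pi$ be the supporting half-plane at $X=(A(h),h)$, and let $Q=\{x<-a_-(h)-3\}$. By \eqref{cont}, $\M_X(Q)\geq\kappa(w(h)+6)^{-s}$. By \eqref{up}, \eqref{three} and \eqref{lip}, the slices of $Q\cap E$ and $Q\setminus\Pi$ at height $h+t$ have measure at most $Cr^{-s}(1+|t|)$. Their distance from $X$ is at least $c(r+|t|)$. Therefore
$$A'(h)\geq H_E(X)=\M_X(\Pi\setminus E)\geq\kappa(w(h)+6)^{-s}-Cr^{-s}\int_\R\frac{1+|t|}{(r+|t|)^{2+s}}\,dt,$$
and \eqref{lower} follows.

\medskip
\emph{Step 5.} Fix $N\geq1$ and put
$$T=Nr^{1+s-\theta},\qquad L=r^{\theta/s},\qquad\mu=\kappa w(h)^{-s}(1+C_1r^{-\theta}).$$
Note that $1\leq L\leq T=o(h)$. We show that if $C_1=C_1(N)$ is large, then for all large $h$,
\begin{equation}\label{sharp}
a(h-t)\geq a(h)-\mu(t+L),\qquad0\leq t\leq T.
\end{equation}
We take $h$ so large that $C_1r^{-\theta}\leq1$. Then the other constants in this step do not depend on $C_1$.

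Consider the concave $C^1$ function
$$\Gamma(z)=a(h)-\mu(h+L-z)-C_2r^{-s}T^{-1}(h-T-z)_+^2.$$
By \eqref{lip}, we can fix $C_2$ so that $\Gamma<a$ for $z\leq h-2T$. Also $\Gamma\leq a(h)\leq a$ on $[h,h+L]$. If \eqref{sharp} fails, then $\Gamma-a$ has a positive maximum $\sigma$ over $(-\infty,h+L]$, attained at some $z_0\in[h-2T,h]$.

The region $\{x<\Gamma(z)-\sigma\}$ then touches $\partial E$ locally from inside at $X=(a(z_0),z_0)$. So the tangent half-plane of $E$ at $X$ is $\Pi=\{x<\ell(z)\}$, where $\ell$ is the tangent line of $\Gamma-\sigma$ at $z_0$. Since $\mu\leq\Gamma'(z_0)\leq Cr^{-s}$, equation \eqref{T} gives
\begin{equation}\label{Hlow}
H_E(X)\geq\mu(1-Cr^{-2s}).
\end{equation}

On the other hand, $H_E(X)\leq\M_X(\Pi\setminus E)$, and $\Pi\setminus E$ is covered by
\begin{gather*}
S^1=\{x\leq-a_-(h)\},\qquad S^2=\{-a_-(h)<x\leq-a_-(z)\},\\
S^3=\{a(z)\leq x<\ell(z)\}.
\end{gather*}
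By \eqref{lip}, $a(h)-a(z_0)\leq Cr^{1-\theta}$, so
$$\M_X(S^1)\leq\kappa w(h)^{-s}(1+Cr^{-\theta}).$$
The set $S^2$ lies in $\{x\leq0\}$, so \eqref{lip} also gives
$$\M_X(S^2)\leq Cr^{-s}\int_\R\frac{T+|t|}{(r+|t|)^{2+s}}\,dt\leq Cr^{-s-\theta}.$$
The slice of $S^3$ at height $z_0+t$ has measure at most $Cr^{-s}t^2/T$ if $|t|\leq L$, because $a\geq\Gamma-\sigma$ there. If $|t|>L$, its measure is at most $Cr^{-s}|t|$ by \eqref{lip}. Hence
$$\M_X(S^3)\leq Cr^{-s}\big(L^{1-s}/T+L^{-s}\big)\leq Cr^{-s-\theta}.$$
Altogether $H_E(X)\leq\kappa w(h)^{-s}(1+Cr^{-\theta})$. This contradicts \eqref{Hlow} if $C_1$ is large, and proves \eqref{sharp}.

\medskip
\emph{Step 6.} Let $h$ be a large contact height. By \eqref{cont}, \eqref{sharp} with $N=1$, and concavity,
$$A(h)-3-\mu(T+L)\leq a(h-T)\leq A(h-T)\leq A(h)-A'(h)T.$$
Since $\theta\leq2s/3$ we have $L/T\leq r^{-\theta}$, and since $\theta\leq1/2$ we have $1/T\leq r^{-s-\theta}$. Together with \eqref{lower}, this yields
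\begin{equation}\label{speed}
A'(h)=\kappa w(h)^{-s}\big(1+O(r^{-\theta})\big).
\end{equation}

Now consider a high segment on the right side of $\partial K$, with ends at contact heights $h_1<h$. As $A'(h_1)=A'(h)$, \eqref{speed} gives $w(h)-w(h_1)\leq Cr^{1-\theta}$. In particular, \eqref{speed} holds at all large heights. Moreover
$$cr^{-s}(h-h_1)\leq A(h)-A(h_1)\leq w(h)-w(h_1)+3,$$
so $h-h_1\leq Nr^{1+s-\theta}$ for a fixed $N$. We apply \eqref{sharp} with this $N$. For $z=h-t\in[h_1,h]$,
$$A(z)-a(z)\leq3+(\mu-A'(h))t+\mu L\leq C\big(1+r^{1-2\theta}+r^{\theta/s-s}\big)=o(r^{1-s}),$$
because $s/2<\theta<s$. With \eqref{cont}, this proves \eqref{a2}.

We may now replace $w$ by $l=A_++A_-$ in \eqref{speed} and in its analogue for $A_-$. Adding the two and integrating, we obtain $l(z)^{1+s}=2\kappa(1+s)z\,(1+O(z^{-\beta\theta}))$. Substituting this in \eqref{speed} gives \eqref{a1}.
\end{proof}

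\section{The proof of Theorem \ref{thm2}}

In this section we slide a contracted copy of the convex hull inside the translator.

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume that $E$ is not a vertical half-plane, and let $K$ be its convex hull. We translate so that the origin is a lowest point of $\overline K$. This does not affect \eqref{a1} and \eqref{a2}. In Steps 1--3 we suppose that $E\neq K$ and reach a contradiction. Since $K$ is open and $E$ is of class $C^2$, we then have $|K\setminus E|>0$.

\medskip
\emph{Step 1. The approximate contact point.} Let $0<\ep<1/2$. By \eqref{a1}, the ends of the slice of $(1-\ep)K$ at height $z$ are asymptotic to $\pm(1-\ep)^{1-\beta}A_\pm(z)$. So by \eqref{a2}, the part of $(1-\ep)\overline K$ above a certain height lies in $E$. Hence there is a smallest $\tau=\tau(\ep)\geq0$ such that
$$F:=(1-\ep)K+\tau e\subset E,$$
and there is a point $X\in\partial F\cap\partial E$. This follows from compactness if $\tau>0$, and we take $X=0$ if $\tau=0$.

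Write $X=(1-\ep)Y+\tau e$ with $Y\in\partial K$. Let $h$ be the height of $Y$, and $m=\nu_K(Y)\cdot e$. By \eqref{T}, Lemma \ref{touch} and scaling,
$$m+\M_X(E\setminus F)=H_F(X)=(1-\ep)^{-s}H_K(Y).$$
Since $H_K(Y)\leq m$, we obtain
\begin{equation}\label{key}
\big(m-H_K(Y)\big)+\M_X(E\setminus F)\leq2\ep m.
\end{equation}

Let $[Y_1,Y_2]\subset\partial K$ be a segment through $Y$ whose ends are contact points, of heights $h_1\leq h_2$. Let $Y_*$ be the end nearer to $Y$, and $d=|Y-Y_*|$. By \eqref{hull}, $m-H_K(Y)\geq\frac12\M_{Y_*}(K\setminus E)$. Therefore
\begin{equation}\label{key2}
\M_{Y_*}(K\setminus E)+\M_X(E\setminus F)\leq4\ep m.
\end{equation}

We now let $\ep\to0$, and all $o(\cdot)$ terms refer to this limit. If $h$ stayed bounded along a sequence, so would $Y_*$, and \eqref{key2} would force $|K\setminus E|=0$. Hence $h\to\infty$. Passing to a sequence and reflecting if necessary, we may assume $Y=(A(h),h)$ with $A=A_+$. Put $r=h^\beta$. By \eqref{a1}, $m\asymp r^{-s}$ and $h_2/h_1\to1$.

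\medskip
\emph{Step 2.} We show that
\begin{equation}\label{far}
\ep h=o(r)\qquad\text{and}\qquad d\geq cr.
\end{equation}

The height of $X$ is $z_0=(1-\ep)h+\tau$. For $z\geq z_0$, the horizontal distance between the right sides of $\partial K$ and $\partial F$ is
$$\omega(z)=A(z)-(1-\ep)A\Big(\frac\zeta{1-\ep}\Big),\qquad\zeta=z-\tau.$$
By \eqref{a1}, $\zeta A'(\zeta)/A(\zeta)\to\beta<1$. So the concavity of $A$ gives
\begin{equation}\label{thick}
\omega(z)\geq\tau A'(z)+\ep\big(A(\zeta)-\zeta A'(\zeta)\big)\geq c\tau z^{\beta-1}+c\ep h^\beta.
\end{equation}
As $X\notin E$, \eqref{a2} implies $\omega(z_0)=o(z_0^{(1-s)\beta})$. From \eqref{thick} we get first $\tau=o(z_0^\beta)$, hence $z_0/h\to1$, and then
$$D:=\tau+\ep h=o(r).$$
This contains the first claim. Moreover, \eqref{thick} shows that $\omega\geq c_2r^{-s}D$ on $[z_0,z_0+r]$ for some $c_2>0$.

Put $\rho=d+D$, and suppose that $\rho\leq r$. The layer
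$$S=\{z_0<z<z_0+\rho,\ \ A(z)-c_2r^{-s}D<x<A(z)\}$$
lies in $K\setminus F$ and has area $c_2\rho r^{-s}D$. Since $|X-Y|\leq2D$, it is within distance $C\rho$ of both $X$ and $Y_*$. Each point of $S$ belongs either to $K\setminus E$ or to $E\setminus F$. So \eqref{key2} gives
$$c\,r^{-s}D\rho^{-1-s}\leq4\ep m\leq Cr^{-s}\frac Dh.$$
Since $D>0$, this means $\rho\geq cr$. The same bound is trivial if $\rho>r$. As $D=o(r)$, we get $d\geq cr$.

\medskip
\emph{Step 3.} Put $t=|Y-Y_1|$. We show that for small $\ep$,
\begin{equation}\label{drift}
H_K(Y_1)-H_K(Y)\geq c\,\frac{tm}h.
\end{equation}

By \eqref{a1}, $K$ is the epigraph of a convex function $v$ on $\R$. Let $\ell$ be the affine function whose graph contains $[Y_1,Y_2]$, and let $x_i$ be the abscissa of $Y_i$. For $P\in[Y_1,Y_2]$ we have $H_K(P)=\M_P(Q^1)+\M_P(Q^2)$, where
$$Q^1=\{x<x_1,\ \ell(x)<z\leq v(x)\},\qquad Q^2=\{x>x_2,\ \ell(x)<z\leq v(x)\}.$$

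The vector $V=Y-Y_1$ has horizontal component $tm=o(r)$. Since $v-\ell$ is nonincreasing on $(-\infty,x_1]$, we have $Q^1-V\subset Q^1$. The set
$$\{h_1<z<h_1+r,\ \ -A_-(z)-tm<x<-A_-(z)\}$$
lies in $Q^1$, and its translate by $V$ lies in $K$. It has area $rtm$ and is within distance $Cr$ of $Y_1$. Hence
\begin{equation}\label{Q1}
\M_{Y_1}(Q^1)-\M_Y(Q^1)=\M_{Y_1}\big(Q^1\setminus(Q^1-V)\big)\geq c\,tm\,r^{-1-s}.
\end{equation}

The set $Q^2$ lies above height $h_2$. Its slice at height $h_2+\zeta$ has measure at most $\zeta\,(A'(h_2)-A'(h_2+\zeta))$. By \eqref{far} we have $h_2-h\geq cr$, so this slice is at distance at least $c(r+\zeta)$ from $[Y_1,Y]$. We apply the mean value theorem to the kernel and substitute $\zeta=r\sigma$. This gives
$$|\M_Y(Q^2)-\M_{Y_1}(Q^2)|\leq C\,tm\,r^{-1-s}\int_0^\infty\Big(1-\frac{A'(h_2+r\sigma)}{A'(h_2)}\Big)\frac{\sigma\,d\sigma}{(1+\sigma)^{3+s}}.$$
Since $r=o(h_2)$, the integral tends to $0$ by \eqref{a1} and dominated convergence. With \eqref{Q1} and $r^{1+s}=h$, we obtain \eqref{drift}.

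Now $H_K(Y_1)\leq m$, so \eqref{key} and \eqref{drift} yield $t\leq C\ep h$. Since $t\geq d$, this contradicts \eqref{far}. Therefore $E=K$.

\medskip
\emph{Step 4.} We saw in Section 2 that $\partial K$ has no vertical tangent. Thus $E$ is the epigraph of a convex function $u\in C^2(\R)$. If $\partial E$ contained a segment, $H_E$ would be a positive constant on it. By Lemma \ref{segment}, $E$ would then lie between two parallel lines, which is impossible. So $u$ is strictly convex. Finally, $u'(\pm A_\pm(z))=\pm1/A_\pm'(z)$, and \eqref{a3} follows from \eqref{a1}.
\end{proof}

\section{The proof of Theorem \ref{thm3}}

By Theorem \ref{thm2}, every solution of \eqref{G} is convex and satisfies \eqref{a3}. We show that the difference of two solutions obeys an ordinary differential equation at infinity, up to a small error. Put $\eta=\min\{s\theta,s-\theta\}$.

\begin{lem}\label{ode}
Let $u_0,u_1\in C^2(\R)$ solve \eqref{G}, and let $\phi=u_1-u_0$. Suppose that $|\phi(x)|\leq C(1+|x|)^\gamma$, where $0\leq\gamma\leq1+s-\theta$. Then for large $R$ and $R\leq x_1<x_2\leq2R$,
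\begin{equation}\label{odeq}
\phi(\pm x_2)-\phi(\pm x_1)=\int_{x_1}^{x_2}\frac s{2x}\big(\phi(\pm x)-\phi(\mp x)\big)\,dx+O(R^{\gamma-\eta}).
\end{equation}
\end{lem}

\begin{proof}
By reflection, it suffices to treat the upper sign. Let $I=(x_1,x_2)$ and $u_t=u_0+t\phi$ for $0\leq t\leq1$. Each $u_t$ is convex and satisfies \eqref{a3}. We integrate \eqref{G} over $I$. The contribution of $I\times I$ vanishes by antisymmetry, and the rest converges absolutely. Subtracting the two resulting identities, we get
\begin{equation}\label{flux}
\int_Ib\,\phi'\,dx=\int_I\int_{\R\setminus I}\int_0^1k_t(x,y)\big(\phi(x)-\phi(y)\big)\,dt\,dy\,dx,
\end{equation}
where
$$k_t(x,y)=\big(|x-y|^2+|u_t(x)-u_t(y)|^2\big)^{-\frac{2+s}2},\qquad b=\int_0^1\frac{u_t'\,dt}{(1+u_t'^2)^{3/2}}.$$
On $[R,2R]$ the function $1/b$ is monotone by convexity, and it equals $c_1^2x^{2s}(1+O(R^{-\theta}))$.

For $y>0$, convexity gives $|u_t(x)-u_t(y)|\geq cR^s|x-y|$, so $k_t\leq CR^{-2s-s^2}|x-y|^{-2-s}$. Put $\delta=R^{\theta-s}$. By \eqref{a3}, $|\phi'|\leq C/\delta$ on $[R/2,3R]$. Hence the part $y>0$ of \eqref{flux} is at most
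$$CR^{-2s-s^2}\Big(\frac1\delta\int_0^\delta\frac{d\rho}{\rho^s}+\int_\delta^\infty\frac{\min\{\rho,R\}(R+\rho)^\gamma}{\rho^{2+s}}\,d\rho\Big)\leq CR^{\gamma-2s-s\theta}$$
in absolute value. Let
$$f(x)=\int_0^1\int_{-\infty}^0k_t(x,y)\big(\phi(x)-\phi(y)\big)\,dy\,dt.$$
We have shown that the integral of $b\phi'-f$ over any subinterval of $[R,2R]$ is $O(R^{\gamma-2s-s\theta})$. Integrating by parts against the monotone function $1/b$, we obtain
\begin{equation}\label{ode1}
\phi(x_2)-\phi(x_1)=\int_I\frac fb\,dx+O(R^{\gamma-s\theta}).
\end{equation}

It remains to evaluate $f$. Let $\hat x=\hat x(t)<0$ be defined by $u_t(\hat x)=u_t(x)$. By \eqref{a3}, $|\hat x+x|\leq CR^{1-\theta}$. By convexity, $|u_t(y)-u_t(x)|\geq cR^s|y-\hat x|$ for $y<0$. Therefore
\begin{equation}\label{tail}
\int_{\{y<0,\ |y-\hat x|>R^{1-\theta}\}}k_t(x,y)(R+|y|)^\gamma\,dy\leq CR^{\gamma-1-2s-(s-\theta)(1+s)}.
\end{equation}
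For $|y-\hat x|\leq R^{1-\theta}$, we have $x-y=2x$ and $|u_t'(y)|=c_1x^s$, up to factors $1+O(R^{-\theta})$. On this interval the variable $\zeta=u_t(y)-u_t(x)$ covers $\{|\zeta|\leq cR^{1+s-\theta}\}$. Changing variables to $\zeta$, and using $\kappa=2^s/c_1$, we find
\begin{equation}\label{main}
\int_{|y-\hat x|\leq R^{1-\theta}}k_t\,dy=\frac{s\kappa\,(1+O(R^{-\eta}))}{c_1x^s(2x)^{1+s}}=\frac{s\,(1+O(R^{-\eta}))}{2c_1^2x^{1+2s}}.
\end{equation}

From \eqref{tail} and \eqref{main} we first get $|f/b|\leq CR^{\gamma-1}$. Then \eqref{ode1}, applied to the reflected solutions, gives $|\phi(y)-\phi(-x)|\leq CR^{\gamma-s\theta}$ whenever $|y+x|\leq CR^{1-\theta}$. Using \eqref{tail} and \eqref{main} once more, we conclude that
$$\frac{f(x)}{b(x)}=\frac s{2x}\big(\phi(x)-\phi(-x)\big)+O(R^{\gamma-1-\eta}).$$
Inserting this in \eqref{ode1} proves the lemma.
\end{proof}

For existence we use two known results, stated here in our normalization.

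\begin{lem}[Cesaroni and Novaga {\cite[Theorem 4.1 and Remark 4.3]{CN}}]\label{expander}
For every $\Lambda>0$ there is an even convex function $v\in C^\infty(\R)$ with $v\geq\Lambda|x|$ and
$$v-xv'=2(1+s)\sqrt{1+v'^2}\;\Hs v.$$
\end{lem}

This is the flow starting from $\Lambda|x|$, at time one. It is even by uniqueness, and its convexity comes from \cite{CNR}.

\begin{lem}[Fall {\cite[Theorem 1.5]{F}}]\label{fall}
Let $0<\alpha<s$ and $U\in C^2(\R)$. If the $C^{0,1}$ norms of $U$ and $\Hs U$ on $(-2,2)$ are at most $N$, then $\|U\|_{C^{2,\alpha}(-1,1)}\leq C(s,\alpha,N)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1. Uniqueness.} Let $u_0,u_1$ be solutions and $\phi=u_1-u_0$. By \eqref{a3}, Lemma \ref{ode} applies with $\gamma=1+s-\theta$. Let $\phi_e$ and $\phi_o$ be the even and odd parts of $\phi$. Adding and subtracting the two identities \eqref{odeq}, and using the integrating factor $x^{-s}$ for the odd part, we get
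\begin{equation}\label{osc}
\operatorname*{osc}_{[R,2R]}\phi_e\leq CR^{\gamma-\eta},\qquad\operatorname*{osc}_{[R,2R]}\big(x^{-s}\phi_o\big)\leq CR^{\gamma-\eta-s}.
\end{equation}
Summing over dyadic intervals, we find $\lambda\in\R$ such that
\begin{equation}\label{boot}
\phi(x)=\lambda|x|^s\sgn x+O(|x|^{\gamma'}),\qquad\gamma'=\max\{\gamma-\eta/2,0\}.
\end{equation}
As long as $\gamma'\geq s$, we repeat the argument with $\gamma'$ in place of $\gamma$. After finitely many steps, \eqref{boot} holds with $\gamma'<s$.

We then replace $u_0$ by the solution $u_0(\cdot+\lambda/c_1)$. By \eqref{a3}, the new difference $\phi$ is $O(|x|^\gamma)$ with $\gamma=\max\{\gamma',s-\theta\}<s$. From now on $\lambda=0$ in \eqref{boot}, and after finitely many further steps $\phi$ is bounded. Now \eqref{osc} with $\gamma=0$ shows that $\phi_e$ has a finite limit and $\phi_o\to0$ as $x\to\infty$.

Thus $\phi$ has the same limit at $\pm\infty$, and so it attains a global maximum or minimum at some point $x_0$. There $u_0'=u_1'$, hence $\Hs u_0(x_0)=\Hs u_1(x_0)$. Since $G$ is strictly increasing and $\phi-\phi(x_0)$ has one sign, $\phi$ is constant. Applied to $u(x)$ and $u(-x)$, this also gives the axis of symmetry.

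\medskip
\emph{Step 2. Existence.} Let $v$ be given by Lemma \ref{expander}. Since $\Hs v(0)>0$, we have $v(0)>0$. Define $\lambda>0$ by $\lambda^sv(0)=2(1+s)$, and put $\ep=\lambda/v(0)$ and $U(x)=(v(\lambda x)-v(0))/\lambda$. Then
\begin{equation}\label{app}
\Hs U=g:=\frac{1-\ep(xU'-U)}{\sqrt{1+U'^2}},\qquad U(0)=0,\qquad U\geq\Lambda|x|-\frac1\ep.
\end{equation}
By convexity, $0<g\leq(1+U'^2)^{-1/2}$. The constants below do not depend on $\Lambda$.

Let $x>0$ and $U'(x)\geq1$. The square $(-2x,-x)\times(U(x)-x,U(x))$ lies below the graph of $U$ and above its tangent line at $x$. So $\Hs U(x)\geq cx^{-s}$. It follows that $|U'(x)|\leq1+C|x|^s$ on $\R$. In particular $1/\ep\geq\Lambda-U(1)\geq\Lambda-C$, so $\ep\to0$ as $\Lambda\to\infty$.

Next we bound $U''$, for $\Lambda$ large. Fix $R$, and allow the constants to depend on it. On $[-R,R]$ we have $|g'|\leq CU''$. Let $x_0$ maximize $(R-|x|)U''(x)$ on $[-R,R]$, and suppose that the maximum exceeds $4$. With $\rho=1/U''(x_0)$, we have $U''\leq2/\rho$ for $|x-x_0|\leq2\rho$. Hence Lemma \ref{fall} applies, with a uniform constant, to
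$$\tilde U(x)=\frac{U(x_0+\rho x)-U(x_0)}\rho,\qquad\Hs\tilde U(x)=\rho^sg(x_0+\rho x).$$
As $\tilde U''(0)=1$, we get $\tilde U''\geq1/2$ on a fixed interval around $0$. By convexity, $c\leq\Hs\tilde U(0)\leq\rho^s$, so $U''(x_0)\leq C$.

Thus $U''$ and $g'$ are locally bounded, uniformly in $\Lambda$. By Lemma \ref{fall}, along a sequence $\Lambda\to\infty$ the functions $U$ converge in $C^2_{loc}$ to some $u$. Since $G$ is bounded, we can pass to the limit in \eqref{app}, and $u$ solves \eqref{G}.

The remaining assertions of Theorem \ref{thm3} follow from Theorem \ref{thm2}.
\end{proof}

\section{Appendix}

Here $E$ is any open set of class $C^2$. Its tangent half-plane at $X\in\partial E$ is $\Pi=\{Y\mid(Y-X)\cdot\nu(X)>0\}$.

\begin{lem}\label{touch}
We have $H_E(X)=\M_X(\Pi\setminus E)-\M_X(E\setminus\Pi)$, and both terms are finite. Let $F$ be an open convex set with $X\in\partial F$, having a unique supporting line at $X$.
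\begin{itemize}
\item[(i)] If $F\subset E$, then $H_E(X)+\M_X(E\setminus F)=H_F(X)$.
\item[(ii)] If $E\subset F$, then $H_E(X)=H_F(X)+\M_X(F\setminus E)$.
\end{itemize}
\end{lem}

\begin{proof}
The principal value defining $H_\Pi(X)$ is zero by symmetry. Subtracting it from $H_E(X)$ gives the first formula. The two terms are finite because $\partial E$ has at least quadratic contact with its tangent line and $s<1$. In both (i) and (ii), the supporting half-plane of $F$ at $X$ must be $\Pi$. The identities then follow from the additivity of $\M_X$.
\end{proof}

The next lemma is a density estimate. Such estimates go back to \cite{CRS} for minimizers; for sets that are only stationary, see Thompson \cite{T}.

\begin{lem}\label{density}
If $H_E\leq1$ on $\partial E$, then $|E\cap B_3(X_0)|\geq c(s)>0$ for every $X_0\in\overline E$.
\end{lem}

\begin{proof}
Let $Y\in B_1(X_0)\setminus\overline E$ and $\rho=\operatorname{dist}(Y,E)<1$. The disc $B=B_\rho(Y)$ touches $\partial E$ at some point $X$. Lemma \ref{touch}(i), applied to $\R^2\setminus\overline E$, gives
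$$\M_X\big(\R^2\setminus(E\cup B)\big)\leq c_0\rho^{-s}+1\leq C\rho^{-s}.$$
Hence $|B_{\sigma\rho}(X)\setminus(E\cup B)|\leq C\sigma^{2+s}\rho^2$ for $0<\sigma<1$. The disc $B$ covers at most half of $B_{\sigma\rho}(X)$. Choosing $\sigma=\sigma(s)$ small, we get $|E\cap B_{2\rho}(Y)|\geq c\rho^2$. So the maximal function of $\chi_{E\cap B_3(X_0)}$ is at least $c$ almost everywhere in $B_1(X_0)$. The weak $(1,1)$ inequality finishes the proof.
\end{proof}

\begin{lem}\label{segment}
Let $F$ be an open convex set of class $C^1$, and let $\Sigma\subset\partial F$ be a closed segment of positive length. Then $H_F$ is convex on $\Sigma$. If it is a positive finite constant there, then $F$ lies between two parallel lines.
\end{lem}

\begin{proof}
For $X\in\Sigma$ and a unit vector $\xi$ with $\xi\cdot\nu_F>0$, let $\rho(X,\xi)=\sup\{t\mid X+t\xi\in\overline F\}\in(0,\infty]$. In polar coordinates,
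$$H_F(X)=\frac1s\int_{\xi\cdot\nu_F>0}\rho(X,\xi)^{-s}\,d\xi.$$
Since $F$ is convex, $\rho(\cdot,\xi)$ is either identically $\infty$ or finite and concave on $\Sigma$. The function $t^{-s}$ is decreasing and strictly convex, so $H_F$ is convex on $\Sigma$.

If $H_F$ is a positive finite constant, then for some $\xi$ the function $\rho(\cdot,\xi)$ takes the same finite value at the two ends and at the midpoint of $\Sigma$. Then $\partial F$ has three points on a second line parallel to $\Sigma$, and this line supports $F$.
\end{proof}

\begin{thebibliography}{HIMW}

\bibitem[ALL]{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem[BN]{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem[CRS]{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

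\bibitem[CS]{CS} L. Caffarelli and P. E. Souganidis, \emph{Convergence of nonlocal threshold dynamics approximations to front propagation}, Arch. Ration. Mech. Anal. 195 (2010), 1--23.

\bibitem[CN]{CN} A. Cesaroni and M. Novaga, \emph{Fractional mean curvature flow of Lipschitz graphs}, Manuscripta Math. 170 (2023); numbering as in arXiv:2103.11346.

\bibitem[CNR]{CNR} A. Chambolle, M. Novaga and B. Ruffini, \emph{Some results on anisotropic fractional mean curvature flows}, Interfaces Free Bound. 19 (2017), 393--415.

\bibitem[CSV]{CSV} E. Cinti, C. Sinestrari and E. Valdinoci, \emph{Neckpinch singularities in fractional mean curvature flows}, Proc. Amer. Math. Soc. 146 (2018), 2637--2646.

\bibitem[DPW]{DPW} J. D\'avila, M. del Pino and J. Wei, \emph{A Bernstein problem for translating solutions to the mean curvature flow}, arXiv:2609.04675.

\bibitem[F]{F} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations 59 (2020); numbering as in arXiv:1806.09139.

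\bibitem[HIMW]{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in and B. White, \emph{Graphical translators for mean curvature flow}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1805.10860.

\bibitem[I]{I} C. Imbert, \emph{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. 11 (2009), 153--176.

\bibitem[LC]{LC} Z. Liu and W. Chen, \emph{Maximum principles and monotonicity of solutions for fractional $p$-equations in unbounded domains}, arXiv preprint, 2019.

\bibitem[SV]{SV} M. S\'aez and E. Valdinoci, \emph{On the evolution by fractional mean curvature}, Comm. Anal. Geom. 27 (2019), 211--249.

\bibitem[SX]{SX} J. Spruck and L. Xiao, \emph{Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature}, Amer. J. Math. 142 (2020), 993--1015.

\bibitem[T]{T} J. Thompson, \emph{Density estimates and the fractional Sobolev inequality for sets of zero fractional mean curvature}, arXiv preprint, 2024.

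\bibitem[W]{W} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. 173 (2011), 1185--1239.

\end{thebibliography}
\end{document}
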